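# Semiquantal dynamics at the barrier top: chaotic tunneling with a universal Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract**

The variational Gaussian ('semiquantal') dynamics of the quartic double well is proved, for all small $\hbar$, to contain a horseshoe at every energy near the top of the barrier, whether below it, at it or above it. The orbits of the horseshoe visit the two wells in every possible order. Their Lyapunov exponent survives the classical limit: it tends to one fifth of the instability rate of the barrier. The same holds, in a range of energies below the barrier, for every even polynomial double well with $V''''\ge0$. For arbitrary $\hbar>0$, a polynomial potential is shown to give a rationally integrable semiquantal system if and only if its degree is at most three.

PACS number(s): 05.45.-a, 03.65.Sq, 03.65.Xp

&nbsp;

Gaussian wave packets are an economical way of carrying quantum fluctuations along with a classical trajectory. They underlie time-dependent semiclassical methods in molecular physics [1] and the variational approach to quantum fields [2], and they are closely related to the moment closures used in tunneling problems [3]. Their accuracy over finite times is well understood [4]. When the center and the width of the packet are both fixed by the time-dependent variational principle, a one-dimensional problem becomes a nonlinear Hamiltonian system with two degrees of freedom. Much less is known about the long-time behavior of this 'semiquantal' system.

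Pattanayak and Schieve [5] integrated it for the quartic double well. They found a positive Lyapunov exponent on an orbit that tunnels between the wells, at an energy of order $\hbar$ below the top of the barrier. They later located the irregular motion at energies close to the classical separatrix [6], and Blum and Elze [7] observed it both below and above that energy. Other authors have argued that such chaos signals the failure of the approximation [8,9]. As far as we know, the published evidence for the chaotic tunneling is entirely numerical, and it does not say what happens as $\hbar\to0$.

Here we prove that chaotic tunneling occurs on every energy surface near the barrier top, whatever the ratio of the energy to $\hbar$. We describe it symbolically and compute the limit of its Lyapunov exponent (Theorem 2). We also determine, for every $\hbar$, which polynomial potentials remain integrable (Theorem 1). The main construction follows chains of homoclinic loops of a saddle, a method developed in Refs. 10 and 11. Our saddle has equal eigenvalues, and the shadowing theorem for that case [11] requires transverse loops that do not meet at right angles. Both requirements fail here. We use these two degeneracies together to produce an anti-integrable limit in the sense of Ref. 12.

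Consider a particle of unit mass in a real polynomial potential $V$. Let $x,p$ be the average variables, $\rho>0$ the width of the packet and $\Pi$ its conjugate momentum. The semiquantal Hamiltonian [5] is

$$H=\frac{p^2+\Pi^2}{2}+W(x,\rho)+\frac{\ell^2}{2\rho^2},\qquad W=\langle V(x+\rho Z)\rangle,\qquad \ell=\frac\hbar2, \tag{1}$$

where $Z$ is a standard normal variable. We shall use three of its properties.

a) $W$ is even in $\rho$ and satisfies $W_\rho=\rho W_{xx}$.

b) The last term of (1) is centrifugal, as in the Ermakov–Pinney equation [13]. Put $q=(x,y)$ with $y\in\mathbb C\simeq\mathbb R^2$. Then (1) is the reduction of the polynomial Hamiltonian $\mathcal H=|\dot q|^2/2+W(x,|y|)$ at angular momentum $\mathrm{Im}(\bar y\dot y)=\ell$, with $\rho=|y|$.

c) Let $I_1=\rho p-x\Pi$ and $I_2=p\Pi+\frac12[V(x+\rho)-V(x-\rho)]$. The second is half the energy difference of two classical particles at $x\pm\rho$ (compare Ref. 3). At $\ell=0$, differentiation and a) give

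$$\dot I_1=\tfrac13\,\rho\,W_{xxxx}(0,\rho)\,x^3+O(x^5)\qquad(V\text{ even}),\tag{2a}$$

$$\dot I_2=-\tfrac13\,p\,V''''(x)\,\rho^3+O(|\rho|^5+\rho^4|\Pi|).\tag{2b}$$

The appearance of the fourth derivative in (2) suggests where integrability ends.

**Theorem 1.** *Let $\hbar>0$ and let $V$ have degree $N$. The system (1) has a rational first integral functionally independent of $H$ if and only if $N\le3$.*

For $N\le3$ we have $I_2=p\Pi+V'\rho+V'''\rho^3/6$ and $W_x=V'+V'''\rho^2/2$, and $\dot I_2=\ell^2p/\rho^3$ exactly. It follows that

$$F=I_2^2+\frac{\ell^2p^2}{\rho^2}+\frac23\,\ell^2V'''x\tag{3}$$

is conserved. Its leading term in the momenta, $p^2\Pi^2$, shows that it is independent of $H$. For $N=3$ this identifies (1) with the known Sawada–Kotera case of the generalized Hénon–Heiles system [14].

Suppose now that $N\ge4$ and that an independent rational integral $F$ exists. Give $x,\rho$ weight 2 and $p,\Pi$ weight $N$. The part of $H$ of highest weight is $H_0=(p^2+\Pi^2)/2+cW_N$, where $W_N=\langle(x+\rho Z)^N\rangle$ and $c\neq0$. The highest part $F_0$ of $F$ is an integral of $H_0$.

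We may assume that $F_0$ is independent of $H_0$, by Ziglin's argument [15]. If it is not, then $F_0^{2N}=c'H_0^{d}$, where $d$ is the weight of $F$. Replacing $F$ by $F^{2N}-c'H^d$ then lowers the non-negative integer $\mathrm{wt}\,H+\mathrm{wt}\,F-\mathrm{wt}(dH\wedge dF)$, and this can happen only finitely often. It remains to exclude an integral of $H_0$, for which we work over the complex numbers.

For odd $N$ we use the Morales–Ramis theorem [16]. Suppose a homogeneous potential of degree $N\ge3$ is meromorphically integrable, and that its gradient at a point $q\neq0$ equals $\gamma q$ with $\gamma\ne0$. Then the eigenvalues of its Hessian at $q$, divided by $\gamma$, belong to an explicit list of non-negative numbers.

Let $h_j(x)=\langle(x+Z)^j\rangle$, so that $h_j'=jh_{j-1}$ and $h_j=xh_{j-1}+(j-1)h_{j-2}$. The gradient of $W_N$ at $(x,1)$ is radial when $h_{N-3}=xh_{N-2}$, and then $\gamma=N(N-1)h_{N-2}$. By the recurrence, the trace of the Hessian there is $\gamma[2+(N-2)(1-x^2)]$. The radial eigenvalue is $(N-1)\gamma$, so the other one is $\gamma[1-(N-2)x^2]$.

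Since $h_{N-2}(0)=0$ and $h_{N-3}$ increases for $x>0$, we have $h_{N-2}<(N-2)xh_{N-3}$ for $x>0$. Thus $xh_{N-2}<h_{N-3}$ at $x=(N-2)^{-1/2}$, while the opposite inequality holds for large $x$. There is therefore a root with $x>(N-2)^{-1/2}$. It gives a negative eigenvalue, a contradiction.

For even $N$ the claim is a case of Combot's theorem on multiple Darboux points [17], and we give a direct argument. Write $x=r\sin\varphi$, $\rho=r\cos\varphi$, and let $J$ be conjugate to $\varphi$. By (2a), after a scaling, $cW_N=r^Nf(\varphi)$ with $f=1-\mu\varphi^4/4+O(\varphi^6)$ and $\mu\ne0$. On $H_0=1$,

$$\frac{d\varphi}{dr}=\frac{J}{r^2p_r},\qquad\frac{dJ}{dr}=-\frac{r^Nf'(\varphi)}{p_r},$$

and $p_r=w(r)=[2(1-r^N)]^{1/2}$ on the orbit $\varphi=J=0$. Now give $\varphi$ and $J$ weights 1 and 2. Continuation around a closed path $\Gamma$ on the Riemann surface of $w$ gives, up to terms of higher weight,

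$$\varphi\mapsto\varphi+c_1J,\qquad J\mapsto J+\mu c_2\varphi^3,\qquad c_1=\oint_\Gamma\frac{dr}{r^2w},\qquad c_2=\oint_\Gamma\frac{r^Ndr}{w}.\tag{4}$$

The integral $F_0$ restricts to a nonconstant meromorphic germ in $(\varphi,J)$, invariant under these maps. After we subtract a constant if necessary, its part of lowest weight is nonconstant and is annihilated by $c_1J\partial_\varphi+\mu c_2\varphi^3\partial_J$ for every $\Gamma$.

Let $\Gamma$ encircle the branch points $1$ and $\zeta=e^{2\pi i/N}$. Then $c_1$ and $c_2$ are nonzero multiples of the Euler beta values $\mathrm B(-1/N,1/2)$ and $\mathrm B(1+1/N,1/2)$, which do not vanish. Rotating $\Gamma$ by $\zeta$ multiplies $c_1$ and $c_2$ by $\zeta^{-1}$ and $\zeta$. As $\zeta^2\ne1$, we obtain two independent vector fields, and they annihilate only constants. This proves Theorem 1.

We turn to the double well. From now on $V$ is an even polynomial of degree at least four with

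$$V(0)=0,\qquad V''(0)=-1,\qquad V''''\ge0 .$$

Both $V'(x)/x$ and $W_\rho(0,\rho)/\rho$ increase from $-1$ to $\infty$ on the positive half-line. Hence $V$ has a single positive zero $x_*$, which is simple, and the same is true of $W(0,\cdot)$.

At $\ell=0$ the origin therefore has two kinds of homoclinic loops. On a *well loop* the packet has zero width and follows the classical separatrix $x=\pm X(t)$, where $\ddot X=-V'(X)$. On a *width loop* it stays at $x=0$, spreads over both wells and contracts again: $\rho=R(t)$, where $\ddot R=-W_\rho(0,R)$. Define the positive numbers

$$\kappa=\frac13\int_{-\infty}^{\infty}W_{xxxx}(0,R)\,R^4\,dt,\qquad\sigma=\frac13\int_{-\infty}^{\infty}V''''(X)\,\dot X^4\,dt.\tag{5}$$

For the quartic well $V=-x^2/2+x^4/4$ we have $X=\sqrt2\,\mathrm{sech}\,t$ and $R=\sqrt{2/3}\,\mathrm{sech}\,t$. This gives $\kappa=32/27$ and $\sigma=32/35$, so that $\kappa/\sigma=35/27$.

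**Theorem 2.** *Write $-E+i\hbar/2=\varepsilon e^{i\theta}$ with $0<\theta<\pi$. There are $\varepsilon_0>0$ and $\theta_0\in(0,\pi]$, depending only on $V$, such that for $\varepsilon<\varepsilon_0$ and $\theta<\theta_0$ the surface $H=E$ contains a compact, uniformly hyperbolic invariant set $K$ with the following properties.*

*a) The flow on $K$ is a suspension of the full shift on two symbols. The symbols are the signs of $x$ on the successive excursions of the orbit into $|x|>x_*/2$. Thus every doubly infinite sequence of wells occurs.*

*b) Each symbol takes a time $\frac52\ln(1/\varepsilon)+O(1)$.*

*c) The upper and lower Lyapunov exponents of every orbit in $K$, in the unstable direction, are*

$$\lambda=\frac15+O\!\left(\frac1{\ln(1/\varepsilon)}\right).\tag{6}$$

*If $\kappa/\sigma>32/27$, one may take $\theta_0=\pi$. In particular, for the quartic double well the conclusions hold for all $E$ and all $\hbar>0$ with $E^2+\hbar^2/4<\varepsilon_0^2$.*

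Each symbol will correspond to a block of three loops: a width loop, a well loop and a second width loop. We work with the lifted Hamiltonian $\mathcal H$, which is invariant under $x\to-x$ and under rotations and reflections of $y$. We first compute the passage near the origin, then the loops, then one block, and finally we join the blocks.

Near the origin there are analytic canonical coordinates $\xi=(q+\dot q)/\sqrt2+\dots$ and $\eta=(q-\dot q)/\sqrt2+\dots$, with corrections of cubic order, which respect the symmetries and in which

$$\mathcal H=-\xi\cdot\eta+\mathcal R,\qquad\mathcal R=O(|\xi|^2|\eta|^2),\qquad\dot\xi=\xi-\mathcal R_\eta,\qquad\dot\eta=-\eta+\mathcal R_\xi.\tag{7}$$

To obtain them, straighten the unstable and stable manifolds, which are analytic and Lagrangian, to $\eta=0$ and $\xi=0$ by two canonical shears. The flows on these planes have linear parts $\pm\mathrm{Id}$, which have no resonances. By Poincaré's theorem [18], each is linearized by a unique analytic map tangent to the identity. Extend these maps as point transformations. Then $\mathcal R$ and its gradient vanish on both planes, which gives (7). Since the changes respect rotations, $\ell=(\eta\times\xi)_x$.

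Fix a small $r_0$, and take an entrance section $\Sigma^-=\{|\eta|=r_0\}$ and an exit section $\Sigma^+=\{|\xi|=r_0\}$. Let $n=\eta/r_0$ on the first and $n=\xi/r_0$ on the second, and put $P=(\eta\times\xi)\times n$. At fixed energy, $(n,P)$ are canonical coordinates of $T^*S^2$ on either section, and $\ell=(n\times P)_x$. The well loops cross the sections at the poles $n=(\pm1,0)$, and the width loops cross them along the equator.

Let $\tau=(E^2+|P|^2)^{1/2}$ be small and positive. We claim that the orbit entering at $(n,P)$ leaves after a time $\ln(1/\tau)+O(1)$, at

$$n'=\frac{P-En}{\tau}+O\!\left(\tau\ln\frac1\tau\right),\qquad P'=-\frac{|P|^2n+EP}{\tau}+O\!\left(\tau^2\ln\frac1\tau\right).\tag{8}$$

Moreover, if $(P,E)=\tau_0(\tilde P,\tilde E)$ with $(\tilde P,\tilde E)$ in a fixed annulus, the errors in $n'$ and $P'/\tau_0$ are $O(\tau_0\ln(1/\tau_0))$ in the $C^1$ norm with respect to $(n,\tilde P,\tilde E)$.

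Indeed, at the entrance $\eta=r_0n$ and $\xi=(P-En)/r_0+O(\tau_0^2)$. Put $\xi=\tau_0e^t\tilde\xi$ and $\eta=e^{-t}\tilde\eta$. By (7), the time derivatives of $\tilde\xi$ and $\tilde\eta$ are $O(\tau_0)$. These vectors therefore change by $O(\tau_0\ln(1/\tau_0))$ before the exit, which occurs at $e^t\simeq r_0^2/\tau$. Since $n'=\tilde\xi/|\tilde\xi|$ and $\eta\times\xi=\tau_0\tilde\eta\times\tilde\xi$, we obtain (8). The same estimates hold for complex data in a fixed neighborhood, so Cauchy's inequalities bound the derivatives.

The loops take a bounded time and define analytic maps from $\Sigma^+$ to $\Sigma^-$. Near the equator we factor out the rotations and use the latitude $\beta$, with $n_x=\sin\beta$, and its conjugate momentum $P_\beta$. Near the pole $(1,0)$ we use the complex components $n_y$ and $P_y$. Give $\beta,n_y$ weight 1, the momenta weight 3, and $E,\ell$ weight 4. The width loop and the well loop then act as

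$$(\beta,P_\beta)\mapsto(\beta,\;P_\beta+\kappa\beta^3),\tag{9a}$$

$$(n_y,P_y)\mapsto(-n_y,\;-P_y+\sigma|n_y|^2n_y),\tag{9b}$$

where in each component the omitted terms have weight higher by at least two.

To prove (9), note that the symmetries make both maps odd and make the coefficients in (9b) real scalars. It is therefore enough to work at $E=0$ in the invariant plane where $y$ is real. There $y$ plays the role of $\rho$, with $\ell=0$. Let $Y(t)$ be the loop, $R$ or $X$. Let $z$ be the transverse coordinate, $x$ or $y$, and let $(\alpha,P)$ be the angle and momentum on the sections.

Because $W_\rho=\rho W_{xx}$, the transverse variational equation has the decaying solution $\psi=R$ on the width loop and $\psi=\dot X$ on the well loop. The ratio $\psi/Y$ tends to $1$ as $t\to-\infty$. As $t\to+\infty$ it tends to $\nu=1$ and $\nu=-1$, respectively. On the stable and unstable manifolds the flow (7) is radial, so $n$ is there the limit of $q/|q|$. The linear part of the loop map thus takes $(\alpha,0)$ to $(\nu\alpha,0)$. As it preserves area, it has the form $(\alpha,P)\mapsto(\nu\alpha+\mathrm{const}\cdot P,\;\nu P)$.

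The cubic term follows from a Melnikov argument [19]. Take $I=I_1$ for the width loop and $I=-I_2$ for the well loop. On transverse variations, $dI=\nu(\psi\dot z-\dot\psi z)$, which is constant in time. By (7), the product of $|\eta|$ and the transverse variation of $\xi$ is also constant along the incoming part of the loop. Letting $t\to+\infty$ shows that the two constants are equal. Hence $\partial I/\partial P=1$ where the loop meets $\Sigma^-$.

Now follow the orbit of the unstable manifold with angle $\alpha$ until it meets $\Sigma^-$ at $(\alpha',P')$, where $P'=O(\alpha^3)$. Continue along the orbit of the stable manifold through $(\alpha',0)$. On both pieces $(z,\dot z)=\alpha(\psi,\dot\psi)+O(|\alpha|^3e^{-|t|})$, and $I$ vanishes at $t=\pm\infty$. The difference of the two values of $I$ on $\Sigma^-$ is $P'+O(\alpha^5)$, and it equals $\int\dot I\,dt$ over the two pieces. By (2) and (5), this integral is $\kappa\alpha^3$ or $\sigma\alpha^3$, up to $O(\alpha^5)$. This proves (9).

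We next compose one block. Put

$$\delta=\varepsilon^{1/4},\qquad E=\delta^4e,\qquad\ell=\delta^4l,\qquad\omega=-e+il,$$

so that $|\omega|=1$ and $\arg\omega=\theta$. Start on $\Sigma^+$ at $\beta=\delta b$, $P_\beta=\delta^3k_0$, with $b>0$ and $k_0$ small. After the first width loop, $P_\beta=\delta^3k$ with $k=k_0+\kappa b^3$. With a suitable choice of azimuth we then have, to leading order,

$$n=(\delta b,\,1),\qquad P=\big(\delta^3k,\;\delta^4(il-kb)\big),\qquad\tau=\delta^3k .$$

By (8), the orbit turns through nearly a right angle. It leaves near the pole, with $n_y=\delta(\omega/k-b)$ and $P_y=-\delta^3k$.

Write $n_y=\delta a$ and $P_y=\delta^3m$ for the values after the well loop. As $P\perp n$, we have $P_x=-\delta^4\,\mathrm{Re}(\bar am)$, and now $\tau=\delta^3|m|$. A second application of (8) returns the orbit to the equator, at $\beta=\delta b^+$ and $P_\beta=-\delta^3|m|$. After the second width loop, $P_\beta=\delta^3k^+$. Altogether,

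$$k=k_0+\kappa b^3,\qquad a=b-\frac\omega k,\qquad m=k-\sigma|a|^2a,\tag{10a}$$

$$b^+=-\frac{e+\mathrm{Re}(\bar am)}{|m|},\qquad k^+=\kappa(b^+)^3-|m|.\tag{10b}$$

On compact sets where $k>0$ and $m\ne0$, the exact block map $(b,k_0)\mapsto(b^+,k^+)$ differs from (10) by $O(\delta^2\ln(1/\delta))$ in $C^1$, uniformly in $\theta$. The block through the left well is its image under $x\to-x$.

The essential point is that the image of the line $k_0=0$ under (10) crosses the line $k^+=0$ transversally. The crossing can be found explicitly. Let $C=(2\kappa/\sigma)^{1/2}$, and for a parameter $u\in[0,u_0]$ put

$$B=(1-2u+C\sqrt u)^{-1/2},\qquad e=(u-1)B,\qquad l=B\,(C\sqrt u-u^2)^{1/2},\qquad\chi=3-\frac{4\sqrt u}{C}.\tag{11}$$

If $\kappa/\sigma>32/27$, that is, if $C^2>64/27$, take $u_0=C^{2/3}$. Otherwise take any positive $u_0<\min(C^{2/3},9C^2/16)$.

In either case $e^2+l^2=1$ and $\chi>0$ on $[0,u_0]$. The angle $\theta$ varies continuously from $0$ to some $\theta_0>0$, and so takes every value in between. In the first case $l=0$ and $e=1$ at $u_0$, so $\theta_0=\pi$.

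Take $k_0=0$ and $b=b_*=(B/\kappa)^{1/4}$, and write $A=B+e=uB$. Then $kb=B$ and $ka=A-il$. Hence

$$k^2|a|^2=A^2+l^2=C\sqrt u\,B^2,\qquad\sigma|a|^4=2A,\qquad\bar am=-A+il .$$

It follows that $|m|=k$; this is immediate from (10a) if $a=0$. By (10b), $b^+=b_*$ and $k^+=0$.

To check transversality, keep $k_0=0$ and vary $b$. With $D=|a|^2$, $M=|m|$, $S=kb$ and $S^+=Mb^+$, Eqs. (10) imply

$$k^2D=(S+e)^2+l^2,\qquad S+S^++2e=\sigma D^2,\qquad M^2D=(S^++e)^2+l^2.\tag{12}$$

Let $\Delta=b\,\partial/\partial b$, evaluated at $b_*$, and suppose $u>0$. We have $\Delta\ln k=3$, $\Delta\ln S=4$ and $AB/(A^2+l^2)=(3-\chi)/4$. The three equations (12) give in turn

$$\Delta\ln D=-2\chi,\qquad\Delta\ln S^+=-4-8u\chi,\qquad\Delta\ln M=\chi+\tfrac14(3-\chi)\,\Delta\ln S^+ .$$

Since $k^+=\kappa(S^+/M)^3-M$, we have $\Delta k^+=k\,(3\Delta\ln S^+-4\Delta\ln M)$, and so

$$\frac{\partial k^+}{\partial b}=-8\kappa b_*^2\,\chi\,(1+u\chi)<0.\tag{13}$$

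By continuity this also holds at $u=0$, and it is bounded away from zero on $[0,u_0]$.

The implicit function theorem now applies to the exact block map. For small $\delta$, and for $(k_0,k^+)$ in a fixed small square about the origin, we can solve for

$$b=f_1(k_0,k^+),\qquad b^+=f_2(k_0,k^+).$$

The functions $f_1$ and $f_2$ are close to $b_*$ and are bounded in $C^1$, uniformly in $\delta$ and $u$.

Consecutive blocks are joined by a passage from the equator back to the equator. Here we use the finer scale $P_\beta=\delta^5j$, so that the previous momentum variable equals $\delta^2j$. For bounded $(b,j)$ we have $|P|^2=P_\beta^2+\ell^2/\cos^2\beta$, and hence $\tau=\delta^4(1+O(\delta^2))$. The $x$ components of (8) give, with an error $o(1)$ in $C^1$,

$$b'=j-eb,\qquad j'=-l^2b-ej.\tag{14}$$

Let $\bar b=1+\max_ub_*$. For $|b|,|b'|\le\bar b$, the exact passage can therefore be written as $j=J_1(b,b')$ and $j'=J_2(b,b')$. The functions $J_1$ and $J_2$ are $C^1$-close to $b'+eb$ and $-b-eb'$.

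Now prescribe any sequence of signs $s_i=\pm1$, $i\in\mathbb Z$. Blocks through the wells $s_i$ join into an orbit when their initial and final latitudes satisfy

$$b_i=s_if_1(s_ik_i,\,s_ik_i^+),\qquad b_i^+=s_if_2(s_ik_i,\,s_ik_i^+),\tag{15a}$$

where

$$k_i=\delta^2J_2(b_{i-1}^+,b_i),\qquad k_i^+=\delta^2J_1(b_i^+,b_{i+1}).\tag{15b}$$

The right sides of (15a) map the sequences bounded by $\bar b$ into themselves, with Lipschitz constant $O(\delta^2)$ in the supremum norm. So there is a unique solution for each sign sequence. Only neighboring indices are coupled, so the solution depends continuously on $(s_i)$ in the product topology.

The map $(s_i)\mapsto(b_0,k_0)$ is injective, because the initial point determines the orbit and $s_i=\mathrm{sign}\,b_i$. It is thus a homeomorphism onto a compact subset of the reduced section, and it conjugates the shift to the return map. Let $K$ be the union of the orbits through this subset. Since $\ell>0$, they are orbits of (1) with $\rho>0$.

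Along a well loop, $x$ is $C^1$-close to $s_iX(t)$ and crosses $s_ix_*/2$ exactly twice. Along the width loops $x=O(\delta)$, and during the passages $x=O(r_0)$. This proves a).

Each symbol involves three loops, two passages with $\tau$ of order $\delta^3$, and one passage with $\tau$ of order $\delta^4$. The total time is $10\ln(1/\delta)+O(1)$, which proves b).

Finally, in the coordinates $(b,j)$ the derivative of the return map on $K$ is

$$\left[\begin{pmatrix}-e&1\\-l^2&-e\end{pmatrix}+o(1)\right]\begin{pmatrix}O(1)&O(\delta^2)\\ g\,\delta^{-2}&O(1)\end{pmatrix},\tag{16}$$

where $|g|$ lies between two positive constants, by (13). It takes a vector $(1,v)$ with $|v|\le2$ to $g\delta^{-2}[(1,-e)+o(1)]$. Since $|e|\le1$, the cone of such vectors is mapped strictly into itself and is expanded by a factor of exact order $\delta^{-2}$. The return map also preserves $db\wedge dj$, so $K$ is uniformly hyperbolic by the cone criterion [20]. The exponent is

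$$\lambda=\frac{2\ln(1/\delta)+O(1)}{10\ln(1/\delta)+O(1)},$$

which is (6). This completes the proof of Theorem 2.

The orbits of $K$ have a simple description. The packet makes one trip through a well, with a width that is only $O(\varepsilon^{1/4})$. It returns to the barrier, spreads over both wells and contracts, does so a second time, and then enters a well again. A change of relative order $\varepsilon^{1/2}$ in its small offset from the barrier decides which well follows the present one. The number $1/5$ comes only from the powers of $\delta$ in this cycle, which is why it does not depend on $V$ or on $E/\hbar$. With units restored, $\lambda\to\frac15|V''(0)|^{1/2}$ as $(E,\hbar)\to0$.

Neither the classical nor the quantum problem behaves in this way. For $E<0$ the classical particle never changes wells. The Schrödinger evolution preserves distances in the energy norm, in which $\langle\hat x\rangle$ is Lipschitz on bounded sets, so it has no sensitive dependence. Its spectrum is discrete, so $\langle\hat x\rangle(t)$ is almost periodic. An itinerary that visits only the left well in the past and only the right well in the future occurs in $K$, but is impossible for any exact state of finite energy. This supports the view of Refs. 8 and 9 that the chaos belongs to the approximation.

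Two limitations should be stated. First, we have not estimated $\varepsilon_0$. The computation of Ref. 5 corresponds in our units to $\hbar=0.01$ and $E=-0.0125$. Theorem 2 covers that ratio $E/\hbar$ for all small $\hbar$, but we do not claim that particular value of $\hbar$. Second, Eq. (6) concerns the orbits of $K$. It does not show that the surrounding stochastic sea has positive volume, and it does not give the exponent of a typical orbit there.

In summary, the chaotic tunneling seen numerically in the semiquantal double well occurs at all energies near the barrier top once $\hbar$ is small. It realizes every sequence of wells, and it has a Lyapunov exponent with a universal, nonzero classical limit. For every $\hbar$, the semiquantal dynamics of a polynomial potential loses rational integrability exactly at degree four.
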